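\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Circle}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp well-posedness for a vorticity model equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B30, 42B37}
\keywords{Constantin-Lax-Majda equation, critical Besov spaces, norm inflation}

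\begin{abstract}
For every value of the stretching parameter $a$, we determine all Besov spaces on the circle in which the modified Constantin-Lax-Majda equation is locally well-posed. In the Sobolev scale, well-posedness in $H^s$ holds if and only if $s>1/2$, or $s=1/2$ and $a=0$. For $a=0$ the equation is even globally well-posed in the critical space $H^{1/2}$, whereas for $a\ne0$ a generic datum in $H^{1/2}$ has no solution in that space.
\end{abstract}

\maketitle

\section{Introduction}

The vorticity of an ideal fluid is both transported and stretched by the flow, and one-dimensional models allow one to weigh these two effects against each other. Constantin, Lax and Majda \cite{CLM85} kept only the stretching, De Gregorio \cite{DeG90} restored the transport, and Okamoto, Sakajo and Wunsch \cite{OSW08} introduced a free coefficient. After a change of time scale, their family takes the form of the \emph{modified CLM equation}
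\begin{equation}\label{eq:mCLM}
 \omega_t+u\,\omega_x+a\,u_x\,\omega=0,\qquad \omega=Hu_x,\qquad x\in\Circle,
\end{equation}
where $H$ is the Hilbert transform and $a\in\R$. Four values of $a$ stand out:
\begin{itemize}
\item $a=-1$ gives De Gregorio's equation;
\item $a=0$ gives pure transport, as in the planar Euler equations;
\item $a=1$ gives the derivative of the quasi-geostrophic model of \cite{CCF05};
\item $a=2$ gives the geodesic equation of the $\dot H^{1/2}$ metric \cite{Wun10}.
\end{itemize}

Escher, Kolev and Wunsch \cite[Theorem 1.1]{EKW12} solved \eqref{eq:mCLM} locally in time in $H^m$, for every $a$ and every integer $m\ge1$, by proving that the associated spray is smooth. The range $H^s$, $s>1/2$, was reached by Escher and Kolev \cite{EK14}; see also \cite{BKP16} and \cite[\S2.6]{JSS19}. At critical regularity, the case $a=1$ was treated on the line, for $\omega\in\dot B^{1/2}_{2,1}$, in \cite{BGL18}. Related equations suggest that little more should be true. The planar Euler equations \cite{BL15} and the Camassa-Holm equation \cite{GLMY19} are ill-posed in their critical Sobolev spaces, and the latter is ill-posed even for velocities in $B^1_{\infty,1}$ \cite{LYZ23}. For recent work on blow-up and global existence for \eqref{eq:mCLM} at higher regularity we refer to \cite{HQS26}.

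In this paper we find the exact range of well-posedness. Let $E=E^s_{p,q}$ be the closure in $B^s_{p,q}(\Circle)$ of the smooth real functions of mean zero. For $q<\infty$ it contains all real elements of mean zero, and $B^s_{2,2}=H^s$. We call \eqref{eq:mCLM} \emph{locally well-posed} in $E$ if every point of $E$ has a neighbourhood $V$ and a time $T>0$ such that the smooth data in $V$ have smooth solutions on $[0,T]$, and the solution map extends continuously to a map $V\to C([0,T],E)$.

\begin{thm}\label{thm:main}
Let $a,s\in\R$ and $p,q\in[1,\infty]$. Equation \eqref{eq:mCLM} is locally well-posed in $E=E^s_{p,q}$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $s>1/p$;
\item[(ii)] $s=1/p$ and $q=1$;
\item[(iii)] $s=1/p$, $q=p$ and $a=0$.
\end{enumerate}
Let $\norm{\cdot}_*$ be the norm of $B^0_{\infty,1}$ in cases \textup{(i)}, \textup{(ii)}, and that of $B^0_{\infty,\infty}$ in case \textup{(iii)}. There is $c=c(a)>0$ such that every $\omega_0\in E$ with $\norm{\omega_0}_*<M$ has a solution in $C([-T,T],E)$, where $T=c/M$. This solution depends continuously on $\omega_0$ and is unique in $L^\infty(-T,T;B^0_{\infty,\infty})$.
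\end{thm}

Conditions (i) and (ii) say that $B^s_{p,q}\subset B^0_{\infty,1}$, and they include the endpoint $B^0_{\infty,1}$ itself. In case (iii) with $p>1$, the vorticity may be unbounded and the velocity need not be Lipschitz. Nevertheless, in the Sobolev case the solutions exist for all time.

\begin{thm}\label{thm:global}
If $a=0$, Theorem~\ref{thm:main} holds in $H^{1/2}$ with every $T<\infty$, and
\[
 \norm{\omega(t)}_{H^{1/2}}\le\norm{\omega_0}_{H^{1/2}}\exp\big(Ce^{C\abs t\norm{\omega_0}_{H^{1/2}}}\big),\qquad t\in\R.
\]
\end{thm}

The negative half of Theorem~\ref{thm:main} follows from a more precise statement. We say that \emph{norm inflation} occurs at $\bar\omega$ if there are smooth solutions $\omega^n$ on $[0,t_n]$ with $t_n\to0$, $\omega^n(0)\to\bar\omega$ in $E$ and $\norm{\omega^n(t_n)}_E\to\infty$.

\begin{thm}\label{thm:ill}
Suppose that none of \textup{(i)--(iii)} holds.
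\begin{enumerate}
\item[(a)] If $a>0$, every smooth datum is the limit in $E$ of smooth data whose lifespans tend to zero.
\item[(b)] Norm inflation occurs at $0$, except possibly when $a>0$, $s<1/p$, and either $-1\le s\le0$ or $(s+a,q)=(1/p,p)$.
\item[(c)] If $s=1/p$, the data that have a solution in $L^\infty(0,T;B^s_{p,q})$ for some $T>0$ form a meagre subset of $E$.
\end{enumerate}
\end{thm}

Some exception in (b) is necessary, since the $L^2$ norm is conserved for $a=1/2$ and the $\dot H^{-1/2}$ norm for $a=2$. In the exceptional range, ill-posedness comes from (a), and we do not decide where norm inflation occurs as well. We also leave open global existence in case (iii) for $p>2$.

The paper is arranged as follows. Section~\ref{sec:settings} fixes the notation. In Section~\ref{sec:transport} we turn \eqref{eq:mCLM} into a transport equation in position and frequency, and deduce well-posedness. In Section~\ref{sec:flow} we study the Lagrangian flow and prove Theorem~\ref{thm:global}, by means of a one-sided bound on the second time derivative of its two-point distortion. Section~\ref{sec:ill} treats ill-posedness. The technical estimates are collected in two appendices.

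\section{Settings}\label{sec:settings}

We take $\Circle=\R/2\pi\Z$. The symbols of $H$ and $\Lambda=H\partial_x$ are $-i\sgn k$ and $\abs k$. The vorticity has mean zero, and we normalize $u=\Lambda^{-1}\omega$ to have mean zero too. The normalization $u(t,0)=0$ of \cite{EKW12} is obtained by following the trajectory of the origin. Constants may depend on $a,s,p,q$.

The function
\[
 Z:=u_x+i\omega,\qquad \hat Z(k)=2i\hat\omega(k)\ \ (k\ge1),
\]
has only positive frequencies, and \eqref{eq:mCLM} can be written as
\begin{equation}\label{eq:weak}
 \omega_t+(u\omega)_x+(a-1)u_x\omega=0,\qquad u_x\omega=\tfrac12\im Z^2.
\end{equation}
Each Fourier coefficient of $Z^2$ is a finite sum. Hence both products are distributions that depend continuously on $\omega\in H^{-1/4}$, a space which contains $B^0_{\infty,\infty}$. A \emph{solution} is a weakly continuous distributional solution of \eqref{eq:weak}. If $\omega$ is a solution, so are $\lambda\omega(\lambda t,x)$ for $\lambda\in\R$ and $\omega(t,nx)$ for integers $n\ge1$. Taking $\lambda=-1$ reverses time, so we consider only $t\ge0$.

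Let $\chi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,5/4]$ and to $0$ on $[3/2,\infty)$. Then $\psi(\xi):=\chi(\xi)-\chi(2\xi)$ is nonnegative, is supported in $5/8\le\abs\xi\le3/2$, and equals $1$ for $3/4\le\abs\xi\le5/4$. For $\tau\in\R$, let $S_\tau$ and $\Delta_\tau$ be the Fourier multipliers with symbols $\chi(2^{-\tau}k)$ and $\psi(2^{-\tau}k)$. Note that $\Delta_\tau=0$ for $\tau\le-1$.

A \emph{weight} is a Lipschitz function $\rho:\R\to[1,\infty)$ with $0\le\rho'\le\rho/(2+\abs\tau)$. For $f$ of mean zero we put
\[
 \norm f_{E,\rho}:=\big\Vert\big(\rho(j)2^{js}\norm{\Delta_jf}_p\big)_{j\ge0}\big\Vert_{\ell^q}.
\]
The Besov norm $\norm f_E$ corresponds to $\rho=1$. Replacing $j$ by $\tau\in\R$ and $\ell^q$ by $L^q(d\tau)$ gives an equivalent norm. We use Bernstein's inequalities and Osgood's lemma freely \cite{BCD11}. In particular $\norm{\Delta_\tau Z}_p\asymp\norm{\Delta_\tau\omega}_p$. We write
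\[
 \beta:=\norm\omega_{B^0_{\infty,\infty}},\qquad\text{so that}\qquad \beta\le C\norm Z_\infty\le C\norm\omega_{B^0_{\infty,1}}.
\]

Our starting point is \cite[Theorem 1.1]{EKW12}, combined with scaling. \emph{For each integer $m\ge1$, a datum $\omega_0\in H^m$ has a unique solution in $C_tH^m\cap C^1_tH^{m-1}$ on a time interval of length $c_m/\norm{\omega_0}_{H^m}$.}

\section{The modified CLM equation as a transport equation}\label{sec:transport}

We regard the logarithm $\tau$ of the frequency as a second space variable and set
\[
 W:=\Delta_\tau Z,\qquad U:=S_{\tau-5}u,\qquad Z^\flat:=S_{\tau-5}Z,\qquad
 \Sigma_p(\tau):=\sum_{k>\tau-6}2^{\tau-k}\norm{\Delta_k\omega}_p .
\]
The following proposition is proved in Appendix~\ref{sec:proof_prop}. Its point is that the remainder is controlled by $\beta$ alone.

\begin{prop}\label{prop:transport}
Every solution in $C_tH^1\cap C_t^1L^2$ satisfies
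\begin{equation}\label{eq:W}
 W_t+UW_x-\frac{U_x}{\ln2}W_\tau+aZ^\flat W=R,\qquad \norm{R(t,\cdot,\tau)}_p\le C\beta\,\Sigma_p(\tau).
\end{equation}
\end{prop}

\begin{cor}
For $s>-1$ and every weight $\rho$, smooth solutions satisfy
\begin{equation}\label{eq:A}
 \norm{\omega(t)}_{E,\rho}\le C\norm{\omega_0}_{E,\rho}\exp\Big(C\int_0^t\norm Z_\infty\Big).
\end{equation}
If $a\le0$, $s=1/p$ and $q=p$, they also satisfy
\begin{equation}\label{eq:B}
 \norm{\omega(t)}_{E,\rho}\le C\norm{\omega_0}_{E,\rho}\exp\Big(C\int_0^t\big(\beta+\abs a\max_xu_x\big)\Big).
\end{equation}
\end{cor}

\begin{proof}
For $s>-1$, Young's inequality bounds the norm of $\rho(\tau)2^{s\tau}\Sigma_p(\tau)$, in $\ell^q$ or in $L^q(d\tau)$, by $C\norm\omega_{E,\rho}$. Also $\norm W_p+\norm{W_\tau}_p\le C\Sigma_p(\tau)$, while $U_x$ and $Z^\flat$ are bounded by $C\norm Z_\infty$. Fixing $\tau=j$ and integrating \eqref{eq:W} along the flow of $U$, we get
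\[
 \norm{\Delta_jZ(t)}_p\le\norm{\Delta_jZ_0}_p+C\int_0^t\norm Z_\infty\Sigma_p(j).
\]
Minkowski's and Gronwall's inequalities give \eqref{eq:A}.

For \eqref{eq:B}, note that $\norm\omega_{E,\rho}\asymp\norm{\rho W}_{L^p(\mu)}$ with $d\mu=2^\tau dx\,d\tau$. The divergence of the vector field $X=U\partial_x-(\ln2)^{-1}U_x\partial_\tau$ with respect to $\mu$ is
\[
 U_x-U_x-\frac{\partial_\tau U_x}{\ln2}=O(\beta),
\]
because the symbol of $\partial_\tau S_\tau$ is supported in an annulus. From $\abs{U_x}\le C\beta(2+\abs\tau)$ we get $\abs{X\rho}\le C\beta\rho$. Furthermore $\re Z^\flat=U_x\le\max u_x+C\beta$. Indeed, $S_{\tau-5}$ differs from the positivity-preserving multiplier $\exp(-4^{-\tau}k^2)$ by a rescaled Schwartz symbol vanishing at $0$, and such multipliers are uniformly bounded from $B^0_{\infty,\infty}$ to $L^\infty$. Consequently
\[
 (\partial_t+X)\abs{\rho W}\le\rho\abs R+\big(C\beta+\abs a\max u_x\big)\abs{\rho W}.
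\]
We integrate along the flow of $X$, take the $L^p(\mu)$ norm and apply Gronwall's inequality.
\end{proof}

The proof of \eqref{eq:A} also applies, with $E=H^m$ and $\rho=1$, to the solutions of \cite{EKW12}. As $\norm Z_\infty\le C\norm\omega_{H^1}$, their lifespan does not depend on $m$, so smooth data have smooth solutions. The inequality $\norm Z_\infty\le C(1+\beta)\ln(e+\norm\omega_{H^1})$ and \eqref{eq:A} then give a criterion of Beale-Kato-Majda type (compare \cite{OSW08,BKP16}): \emph{a smooth solution can be continued as long as $\beta$ stays bounded.} In particular, for $a=0$ smooth solutions are global, since $\norm\omega_\infty$ is conserved.

Uniqueness comes from the next estimate, which is proved in Appendix~\ref{sec:continuity}.

\begin{prop}\label{prop:stability}
Let $a\in\R$, and let $\omega^1,\omega^2$ be solutions on $[0,T]$ whose $B^0_{\infty,\infty}$ norms are at most $B$. Then $\eta(t):=\norm{\omega^1(t)-\omega^2(t)}_{B^{-1}_{\infty,\infty}}$ satisfies
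\[
 \eta(t)\le8B\big(\eta(0)/8B\big)^{\exp(-CBt)}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} in cases \textup{(i)--(iii)}]
Use \eqref{eq:A} in $B^0_{\infty,1}$ in the first two cases, and \eqref{eq:B} in $B^0_{\infty,\infty}$ in the third. A continuity argument shows that smooth data with $\norm{\omega_0}_*<M$ have smooth solutions on $[0,T]$, $T=c/M$, with $\norm{\omega(t)}_*\le CM$. The same two estimates then give
\begin{equation}\label{eq:weighted}
 \sup_{[0,T]}\norm{\omega(t)}_{E,\rho}\le C\norm{\omega_0}_{E,\rho}\qquad\text{for every weight }\rho.
\end{equation}

Now let $\omega_0\in E$ with $\norm{\omega_0}_*<M$, and let $\omega_0^n\to\omega_0$ in $E$ with $\omega_0^n$ smooth. Choose integers $0\le j_1<j_2<\cdots$ such that $2+j_{m+1}\ge2(2+j_m)$ and such that the blocks $j\ge j_m$ contribute at most $4^{-m}$ to $\norm{\omega^n_0}_E$, for all $n$. There is a weight with $\rho=1$ on $(-\infty,j_1]$ and $\rho(j_{m+1})=2^m$, and for this weight $\sup_n\norm{\omega_0^n}_{E,\rho}<\infty$.

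By \eqref{eq:weighted}, the high-frequency tails of $\omega^n(t)$ are small in $E$, uniformly in $n$ and $t$. By Proposition~\ref{prop:stability}, each block $\Delta_j\omega^n$ converges uniformly. Thus $\omega^n$ converges in $C([0,T],E)$. The limit solves \eqref{eq:weak} and is unique by Proposition~\ref{prop:stability}. Continuity along arbitrary sequences of data follows by approximating each of their terms by a smooth datum.
\end{proof}

\begin{rem}
The spaces in (iii) are familiar from quasiconformal analysis. Zygmund vector fields have quasisymmetric flows \cite{Rei76}, and quasisymmetric maps preserve $H^{1/2}$ \cite{NS95}. The special role of $q=p$ for composition operators is studied in \cite{KKSS14}, and linear transport in invariant spaces in \cite{CJMO15,JLX18}.
\end{rem}

\section{The Lagrangian flow}\label{sec:flow}

Let $\varphi(t,\cdot)$ be the flow of $u$ for a smooth solution, lifted to $\R$. Then $\omega\circ\varphi=\varphi_x^{-a}\omega_0$. The sign of the force $F$ in the next lemma is due to Bauer, Kolev and Preston \cite{BKP16}.

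\begin{lem}
Smooth solutions satisfy
\begin{equation}\label{eq:riccati}
 Z_t+uZ_x=-\frac a2Z^2-F,
\end{equation}
where $F:=-uu_{xx}-H(u\omega_x)$. Moreover
\begin{equation}\label{eq:F}
 F=\frac12\sum_{k,l\ge1}\frac{\min(k,l)}{\max(k,l)}\hat Z(k)\overline{\hat Z(l)}\,e^{i(k-l)x},
 \qquad 0\le F\le C\norm\omega_{B^0_{\infty,2}}^2 .
\end{equation}
\end{lem}

\begin{proof}
The imaginary part of \eqref{eq:riccati} is \eqref{eq:mCLM}. The real part follows on applying $-H$, since $H\im Z^2=-\re Z^2$. The bilinear symbol of $F$ in terms of $u$ is $l^2(1-\sgn l\,\sgn(k+l))$. Hence $F=Q(u,u)$, where
\[
 Q(f,g):=2\sum_{k,l\ge1}\min(k,l)^2\hat f(k)\overline{\hat g(l)}\,e^{i(k-l)x}.
\]
This is the formula in \eqref{eq:F}. At each $x$ the form $Q$ is positive semidefinite, because $\min(k,l)^2=\sum_{1\le n\le\min(k,l)}(2n-1)$.

We claim that
\[
 \abs{Q(\Delta_ku,\Delta_ju)}\le C2^{-\abs{k-j}}\norm{\Delta_k\omega}_\infty\norm{\Delta_j\omega}_\infty,
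\]
which gives the upper bound by summation. For $k\ge j+2$, the left side is $2\abs{(\Delta_ku)^+}\,\abs{(\Delta_ju_{xx})^+}$, where $+$ denotes the positive-frequency part, and the claim follows. For $k=j$, apply the identity $F=-uu_{xx}-\Lambda(u\omega)-\frac12\re Z^2$ to $\Delta_ju$ and use Bernstein's inequality. The case $\abs{k-j}=1$ follows by Cauchy-Schwarz.
\end{proof}

For an interval $I\subset\R$, let $\av f_I$ be the average of $f$ over $I$, and let $\Var_If=\av{\abs f^2}_I-\abs{\av f_I}^2$. We measure the distortion of the flow by
\[
 L(t,x,y):=\ln\frac{\varphi_x(t,x)\,\varphi_x(t,y)\,(x-y)^2}{(\varphi(t,x)-\varphi(t,y))^2},\qquad x\ne y.
\]

\begin{prop}\label{prop:concave}
Let $a=0$, and let $I$ be the interval with endpoints $\varphi(t,x)$ and $\varphi(t,y)$. Then $L_{tt}\le\Var_I\omega-\Var_Iu_x$.
\end{prop}

\begin{proof}
Write $X,Y$ for the endpoints of $I$. We have
\begin{equation}\label{eq:Lt}
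 L_t=u_x(X)+u_x(Y)-2\av{u_x}_I .
\end{equation}
By \eqref{eq:riccati}, $\partial_t(u_x\circ\varphi)=-F\circ\varphi$. Writing the average in Lagrangian coordinates, we get $\frac d{dt}\av{u_x}_I=-\av F_I+\Var_Iu_x$. Therefore
\[
 L_{tt}=\Var_I\omega-\Var_Iu_x-\mathcal H,\qquad \mathcal H:=F(X)+F(Y)-2\av F_I+\Var_IZ,
\]
and we must show that $\mathcal H\ge0$.

An affine change of variable maps $I$ to $[-1,1]$. It turns $Z$ into a rapidly convergent sum $\sum z_\xi e^{i\xi x}$ over positive frequencies, and it preserves the form of \eqref{eq:F}. Thus $\mathcal H=\sum K(\xi,\eta)z_\xi\bar z_\eta$ with $K$ real and symmetric. With $\sinc\xi=\xi^{-1}\sin\xi$, we find for $\xi\ge\eta$
\begin{align*}
 K(\xi,\eta)&=\frac\eta\xi\big(\cos(\xi-\eta)-\sinc(\xi-\eta)\big)+\sinc(\xi-\eta)-\sinc\xi\,\sinc\eta\\
 &=\frac{\eta^2\cos(\xi-\eta)+\eta\sin(\xi-\eta)-\sin\xi\sin\eta}{\xi\eta}\\
 &=\frac4{\xi\eta}\int_0^\eta\theta\sin(\xi-\theta)\sin(\eta-\theta)\,d\theta .
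\end{align*}
For the last equality, write the product of sines as a difference of cosines and integrate by parts. Hence
\[
 \mathcal H=4\int_0^\infty\theta\,\Big\vert\sum_{\xi>\theta}\frac{\sin(\xi-\theta)}{\xi}\,z_\xi\Big\vert^2d\theta\ge0.\qedhere
\]
\end{proof}

The bound on $L_{tt}$ is quadratic in $\omega$, and functions in $H^{1/2}$ are exponentially square integrable. Together these two facts lead to a linear differential inequality.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
It suffices to prove the estimate for smooth solutions. Indeed, it bounds $\beta$, so that \eqref{eq:B} gives \eqref{eq:weighted} on every finite interval, and the approximation argument of Section~\ref{sec:transport} applies. By scaling we assume $\norm{\omega_0}_{H^{1/2}}=1$.

Let $d\nu=(x-y)^{-2}dx\,dy$ on $\R^2/2\pi\Z(1,1)$, and write $\delta f(x,y)=f(x)-f(y)$. By Parseval's identity, $\norm{\delta f}_{L^2(\nu)}\asymp\norm f_{H^{1/2}}$ for $f$ of mean zero. Put $D=L_t(0,\cdot,\cdot)$. By \eqref{eq:Lt} and Lemma~\ref{lem:trudinger}, the $L^r(\nu)$ norms of $\delta\omega_0$ and $D$ are at most $C\sqrt r$ for all $r\ge2$. Expanding the exponential, we obtain an absolute constant $\kappa>0$ such that
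\begin{equation}\label{eq:exp}
 \int\big(e^{\kappa((\delta\omega_0)^2+D^2)}-1\big)\,d\nu\le1 .
\end{equation}
Define
\[
 V(t):=\sup_I\Var_I\omega(t),\qquad \Theta(t):=\int_0^t(t-t')V(t')\,dt',\qquad
 G(t):=\int\big(e^{\kappa(\delta\omega(t))^2}-1\big)\,d\nu .
\]
Since $L(0)=0$, Proposition~\ref{prop:concave} yields $L\le tD+\Theta\le\kappa D^2+t^2/4\kappa+\Theta$. As $\omega\circ\varphi=\omega_0$, a change of variables and \eqref{eq:exp} give
\begin{equation}\label{eq:G}
 G(t)=\int\big(e^{\kappa(\delta\omega_0)^2}-1\big)e^{L}\,d\nu\le e^{\Theta(t)+t^2/4\kappa}.
\end{equation}
Conversely, if $\abs I\le2\pi$, Jensen's inequality shows that
\[
 e^{2\kappa\Var_I\omega}-1\le\abs I^{-2}\iint_{I\times I}\big(e^{\kappa(\delta\omega)^2}-1\big)\,dx\,dy\le G .
\]
For longer intervals, $\Var_I\omega\le2\Var_{[0,2\pi]}\omega$ by periodicity. Hence
\[
 \kappa\,\Theta''=\kappa V\le\ln(1+G)\le1+t^2/4\kappa+\Theta .
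\]
It follows that $\Theta\le Ce^{Ct}$. Since $\norm{\omega(t)}^2_{H^{1/2}}\le CG(t)$, the estimate follows from \eqref{eq:G}.
\end{proof}

\section{Ill-posedness}\label{sec:ill}

Throughout this section, none of (i)--(iii) holds. Thus $s<1/p$, or $s=1/p$ and $q>1$. We specify a datum by a function $Z_0$ with positive frequencies, so that $\omega_0=\im Z_0$.

As in \cite{BL15,GLMY19}, we create a large strain with a small norm by spreading it over many scales. Let
\[
 h_n(x):=-\frac{\log(1-(1-2^{-n})e^{ix})}{n\ln2}.
\]
Then $h_n(0)=1$, $-1/n\le\re h_n\le1$, $\abs{\im h_n}\le C/n$, and $h_n\to0$ uniformly away from $0$. The derivative $h_n'$ is $i/(n\ln2)$ times the positive-frequency part of a Poisson kernel. This kernel is bounded in $L^1$, and its derivative has $L^1$ norm $O(2^n)$. Hence $2^j\norm{\Delta_jh_n}_1\le Cn^{-1}\min(1,2^{n-j})$. So $h_n\to0$ in $B^1_{1,r}$ for every $r>1$, and by embedding
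\begin{equation}\label{eq:hn}
 h_n\to0\quad\text{in }B^s_{p,q}\cap B^0_{\infty,2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ill}\,\textup{(a)}]
We use the Riccati argument applied for $a=2$ in \cite{BKP16,PW18}. A smooth datum $\bar\omega=\im\bar Z$ vanishes at some point $x_0$. Take $Z_0=\bar Z-\eps^{-1}h_n(\cdot-x_0)$, with $n=n(\eps)$ so large that $\omega_0\to\bar\omega$ in $E$ as $\eps\to0$. Then $z(t)=Z(t,\varphi(t,x_0))$ is real, $z(0)\le-1/2\eps$ for small $\eps$, and $\dot z\le-az^2/2$ by \eqref{eq:riccati}. The lifespan is therefore at most $4\eps/a$.
\end{proof}

Next we let this strain act on wave packets. Fix a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-1,1]$ and with Fourier transform supported in $[-1/4,1/4]$. For $N$ a power of $2$ and $1/N\le\ell\le1$, put
\[
 g_{N,\ell}(x):=e^{iNx}\sum_{n\in\Z}\phi\big((x+2\pi n)/\ell\big).
\]
Its spectrum lies in $[3N/4,5N/4]$, so it occupies a single dyadic block. Moreover $\norm{g_{N,\ell}}_p\asymp\ell^{1/p}$, and $\abs{g_{N,\ell}}\ge1$ on $[-\ell,\ell]$.

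\begin{prop}\label{prop:packets}
Suppose that $s>0$ or $(s,p)=(0,\infty)$, and that $(s+a,q)\ne(1/p,p)$. Then norm inflation occurs at every smooth $\bar\omega=\im\bar Z$.
\end{prop}

\begin{proof}
1) \emph{The data.} Fix $A>0$, distinct points $x_1,\dots,x_m$, and numbers $J_i,\nu_i\in2^\Z$. Define $\zeta_i\in\R$ by $1+a\zeta_i/2=J_i^{a/2}$, or by $\zeta_i=\ln J_i$ if $a=0$. For a large power $N$ of $2$, set $N_i=\nu_iN$ and $\ell_i=N_i^{-sp}$, where $sp:=1$ if $p=\infty$. Then $N_i^s\ell_i^{1/p}=1$. Let
\[
 Z_0=Z^*+A\sum_ig_i,\qquad Z^*=\bar Z+\eps^{-1}\sum_i\zeta_ih_n(\cdot-x_i),\qquad g_i=g_{N_i,\ell_i}(\cdot-x_i).
\]
We let $\eps\to0$ and choose the remaining parameters in the following order.
\begin{itemize}
\item Take $n$ so large that $\eps^{-1}h_n\to0$ in the spaces \eqref{eq:hn}.
\item Take $d\le\eps$ such that $Z^*$ oscillates by at most $\eps$ on each $I_i=[x_i-d,x_i+d]$.
\item Take $N$ so large that all $\ell_i\le\eps^2d$. Then $N_id\ge\eps^{-2}$.
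\end{itemize}
In steps 2 and 3, constants may depend on everything except $\eps,n,d,N$.

2) \emph{The solution up to time $\eps$.} The function $y(\theta)=\eps Z(\eps\theta,\varphi(\eps\theta,x))$ solves $y'=-\frac a2y^2-\eps^2F$. Its initial value $y_0=\eps Z_0(x)$ lies within $o(1)$ of the convex hull of $0,\zeta_1,\dots,\zeta_m$. So the solution $y_0/(1+\frac a2\theta y_0)$ of the unforced equation is bounded on $[0,1]$ by a constant $K$.

As long as $t\le\eps$ and $\eps\norm Z_\infty\le K+1$, estimate \eqref{eq:A} bounds $\norm\omega_{B^0_{\infty,2}}$. Then $F\le C$ by \eqref{eq:F}, and $y$ differs from the unforced solution by $O(\eps^2)$. By continuity, the solution exists on $[0,\eps]$ and these bounds hold throughout. In particular
\[
 Z(\eps,\varphi(\eps,x))=\frac{Z_0(x)}{1+\frac a2\eps Z_0(x)}+O(\eps),\qquad
 \ln\varphi_x(\eps,x)=\re\int_0^1y\,d\theta .
\]
On $I_i$ we have $Z_0=Z^*(x_i)+Ag_i+o(1)$ and $\eps Z_0=\zeta_i+o(1)$. The derivative of $z\mapsto z/(1+\frac a2\eps z)$ is $J_i^{-a}+o(1)$ at bounded distance from $Z^*(x_i)$. Hence, at time $\eps$ and uniformly on $I_i$,
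\begin{equation}\label{eq:local}
 Z\circ\varphi=c_i+AJ_i^{-a}g_i+o(1),\qquad \varphi_x=J_i+o(1),
\end{equation}
with constants $c_i=O(1/\eps)$.

3) \emph{A lower bound.} Let $2^k=N_i/J_i$ and $\abs{x-x_i}\le\ell_i$. At time $\eps$, uniformly in $h\in\R$,
\[
 Z\big(\varphi(x)-2^{-k}h\big)=c_i+AJ_i^{-a}g_i(x-h/N_i)+o(1)(1+\abs h).
\]
For $\abs h\le N_id/4$, this follows from \eqref{eq:local} and $\abs{g_i'}\le CN_i$. For larger $\abs h$, all terms are $O(1/\eps)=O(\eps\abs h)$. Integrate against the Schwartz kernel with symbol $\psi$, whose integral is zero. This gives $\Delta_kZ(\varphi(x))=AJ_i^{-a}g_i(x)+o(1)$. On the arc $\Gamma_i=\varphi([x_i-\ell_i,x_i+\ell_i])$, of length at least $J_i\ell_i$, we therefore have
\[
 2^{ks}\norm{\Delta_kZ(\eps)}_{L^p(\Gamma_i)}\ge\tfrac12A\,J_i^{1/p-s-a}.
\]
The arcs $\Gamma_i$ are disjoint.

4) \emph{Conclusion.} Now $c,C$ are independent of $A,m,J_i,\nu_i$, and $\eps$ is small.
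\begin{itemize}
\item If $s+a\ne1/p$, take $m=1$. Then $\norm{\omega_0-\bar\omega}_E\le CA$ and $\norm{\omega(\eps)}_E\ge cAJ_1^{1/p-s-a}$.
\item If $s+a=1/p$ and $q<p$, take $\nu_i=1$ and $J_i=2^i$. The packets start in one block and end in $m$ different blocks, so the two bounds become $CAm^{1/p}$ and $cAm^{1/q}$.
\item If $s+a=1/p$ and $q>p$, take $\nu_i=J_i=2^i$. The packets start in $m$ different blocks and end in one, so the bounds become $CAm^{1/q}$ and $cAm^{1/p}$.
\end{itemize}
In each case the ratio of the second bound to the first can be made arbitrarily large. Choosing $A$ and then $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ill}\,\textup{(c)}]
Let $K_n$ be the set of data in $E$ with a solution on $[0,1/n]$ whose $B^s_{p,q}$ norm stays at most $n$. Since $B^{1/p}_{p,q}\subset B^0_{\infty,\infty}$, Proposition~\ref{prop:stability} and Fatou's lemma show that $K_n$ is closed. Proposition~\ref{prop:packets} applies because (iii) fails. Together with uniqueness, it shows that no smooth datum is interior to $K_n$. Hence $K_n$ is nowhere dense, and $\bigcup_nK_n$ is meagre.
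\end{proof}

For the remaining spaces we use a scaling reduction.

\begin{lem}\label{lem:scaling}
Let $\omega^n$ be smooth solutions on $[0,T_n]$ such that $K_n:=\norm{\omega^n(T_n)}_E/\norm{\omega^n(0)}_E\to\infty$. If $s<0$, or if $\kappa_n:=T_n\norm{\omega^n(0)}_E\to0$, then norm inflation occurs at $0$.
\end{lem}

\begin{proof}
Replacing $x$ by $2^jx$ multiplies the norm by $2^{js}$, so the first case reduces to the second. In the second case use $\lambda_n\omega^n(\lambda_nt)$, where $\lambda_n\norm{\omega^n(0)}_E=\max(K_n^{-1/2},\kappa_n^{1/2})$.
\end{proof}

\begin{prop}\label{prop:patch}
If $a=0$ and $s<1/p$, norm inflation occurs at $0$.
\end{prop}

\begin{proof}
Let $0<r_1<r\ll1$. Let $\omega_0$ be smooth and odd, of total variation $4$, with $0\le\omega_0\le1$ on $[0,\pi]$, $\omega_0=1$ on $[r_1,r]$ and $\omega_0=0$ on $[2r,\pi]$. Then $\norm{\Delta_j\omega_0}_1\le C\min(r,2^{-j})$. So $\norm{\omega_0}_E\le Cr^\kappa$ for some $\kappa>0$, uniformly in $r_1$.

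The solution is global and odd, with $0\le\omega\le1$ on $[0,\pi]$. On that interval
\[
 u(x)=\frac1\pi\int_0^\pi\ln\Big\vert\frac{\sin((x+y)/2)}{\sin((x-y)/2)}\Big\vert\,\omega(y)\,dy ,
\]
and the kernel is nonnegative. In particular $0\le u(x)\le Cx\ln(2\pi/x)$. Given $T$, we can therefore choose $r_1$ such that $\varphi(t,r_1)\le r/2$ on $[0,T]$.

Then $X(t)=\varphi(t,r)\ge r$ satisfies $\omega=1$ on $[X/2,X]$, and so $\dot X\ge cX$ while $X\le1$. With $T=C\ln(1/r)$, it follows that $X(t_*)=1$ for some $t_*\le T$. At that time $\int\omega\sin x\,dx\ge c$, so $\norm{\omega(t_*)}_E\ge c$. Lemma~\ref{lem:scaling} applies as $r\to0$.
\end{proof}

For $a<0$ we run a smoothing effect backwards in time. The linearization of \eqref{eq:riccati} used below is the central-force picture of \cite{BKP16,Pre}. The sign of $F$ is also used to limit the growth of vorticity in \cite{HQS26}.

\begin{prop}\label{prop:sector}
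If $a<0$, $1/p-2<s\le0$ and $s<1/p$, norm inflation occurs at $0$.
\end{prop}

\begin{proof}
Fix $\gamma\in(1,2)$ with $\gamma>1/p-s$, and put $b=-a/2$. For $r=2^{-j}$, let
\[
 Z_0=1-P,\qquad P=\big(1-(1-r)e^{ix}\big)^{-\gamma}.
\]
Then $\abs{\arg P}\le\gamma\pi/2<\pi$, and $\abs{Z_0}\le C(r+\abs x)^{-\gamma}$ on $[-\pi,\pi]$. The Fourier coefficients of $P$ are nonnegative, and $\hat P(k)\asymp k^{\gamma-1}$ for $1\le k\le2/r$. Thus $\abs{\Delta_jZ_0(0)}\ge cr^{-\gamma}$, and Bernstein's inequality gives
\begin{equation}\label{eq:big}
 \norm{\omega_0}_E\ge c\,r^{1/p-s-\gamma}\to\infty\qquad(r\to0).
\end{equation}

Along a trajectory, $\Psi=\exp(-b\int_0^tZ\circ\varphi)$ solves $\ddot\Psi=b(F\circ\varphi)\Psi$. Let $w$ be the solution of this linear equation with $w(0)=1$ and $\dot w(0)=0$. It is nondecreasing, because $F\ge0$. Hence $\sigma=\int_0^tw^{-2}$ satisfies $t/w^2\le\sigma\le t$, and
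\[
 \Psi=w\,(1-b\sigma Z_0),\qquad Z\circ\varphi=-\frac{\dot w}{bw}+\frac{Z_0}{w^2(1-b\sigma Z_0)} .
\]
For $t\le1/2b$, the bound on $\arg P$ gives $\abs{1-b\sigma Z_0}=\abs{1-b\sigma+b\sigma P}\ge c(1+\sigma\abs{Z_0})$. Therefore $\varphi_x=\abs\Psi^{-1/b}\le C$, and
\begin{equation}\label{eq:smoothing}
 \max(\abs\omega,u_x)\circ\varphi\le\frac Ct\,\frac{\sigma\abs{Z_0}}{1+\sigma\abs{Z_0}}\le\frac{C}{t+(r+\abs x)^\gamma}.
\end{equation}
In particular the solution is smooth on $[0,1/2b]$.

If $s<0$, then $\norm{\omega(1/2b)}_E\le C$ by \eqref{eq:smoothing}. In view of \eqref{eq:big}, Lemma~\ref{lem:scaling} applies to the time-reversed solutions.

If $s=0$, then $p<\infty$, and we stop at $t=r$. By \eqref{eq:smoothing} and $\varphi_x\le C$, we have $\norm{\omega(r)}_p\le Cr^{1/(\gamma p)-1}$. By \eqref{eq:B} and \eqref{eq:smoothing}, $\norm{\omega(r)}_{H^{1/2}}\le r^{-C}$. Use the first bound for the blocks of index at most $C'\ln(1/r)$ and the second for the others. This gives
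\[
 \norm{\omega(r)}_E\le C\ln(1/r)\,r^{1/(\gamma p)-1}.
\]
So $r\norm{\omega(r)}_E\to0$, while
\[
 \frac{\norm{\omega_0}_E}{\norm{\omega(r)}_E}\ge\frac{c\,r^{-(\gamma-1)(1-1/(\gamma p))}}{\ln(1/r)}\to\infty .
\]
Again Lemma~\ref{lem:scaling} applies after time reversal.
\end{proof}

The last case rests on a transfer from high to low frequencies, in the spirit of \cite{BT06}.

\begin{prop}\label{prop:cascade}
If $s<-1$ or $(s,p)=(-1,1)$, norm inflation occurs at $0$ for every $a$.
\end{prop}

\begin{proof}
1) Consider smooth data with spectrum in $\abs k\ge N$ and with $\norm{Z_0}_\infty+\norm{\omega_0}_{B^0_{\infty,2}}\le C$. By \eqref{eq:A}, \eqref{eq:riccati} and \eqref{eq:F}, both norms stay bounded on a time interval independent of $N$. Let $\mathcal E=\int u_0\omega_0\,dx$. Using \eqref{eq:A} in $H^{-1/2}$ and in $H^{-3/4}$, we have on that interval
\[
 \norm{\omega}_{H^{-1/2}}^2\le C\mathcal E,\qquad \norm u_2^2\le CN^{-1/2}\mathcal E .
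\]
By \eqref{eq:Z2} below, also $\norm{u_x\omega}^2_{H^{-1/2}}\le C\mathcal E$.

Fix $k\ge1$, and put $e(x)=\cos kx$ and $I_k=\int e\,u\omega\,dx$. The commutator $[e,\Lambda]$ is bounded on $L^2$. So $\Lambda^{-1}(e\omega)=eu+g$ up to constants, where $\norm g_{H^1}\le C_k\norm u_2$. By \eqref{eq:weak},
\begin{align*}
 \dot I_k&=\int\omega_t\,(2eu+g)\\
 &=(4-2a)\int eu\,u_x\omega+\int u\omega\,(2e_xu+g_x)+(1-a)\int g\,u_x\omega .
\end{align*}
Since $\norm{eu}_{H^{1/2}}\le C\norm u_{H^{1/2}}+C_k\norm u_2$, we get $\abs{\dot I_k}\le(C+C_kN^{-1/4})\mathcal E$. Moreover
\[
 \frac d{dt}\int\omega\sin kx\,dx=kI_k+O_k(\norm u_2^2).
\]
Hence there are $t_0,c>0$, independent of $k$, such that for $N\ge N(k)$
\begin{equation}\label{eq:low}
 I_k(0)\ge\mathcal E/2\quad\Longrightarrow\quad\int\omega(t_0)\sin kx\,dx\ge ck\,\mathcal E .
\end{equation}

2) If $s<-1$, take $\omega_0=\cos Nx+\cos(N+1)x$. Then $I_1(0)=\mathcal E/2\asymp1/N$ and $\norm{\omega_0}_E\le CN^s$, whereas $\norm{\omega(t_0)}_E\ge c/N$ by \eqref{eq:low}. Lemma~\ref{lem:scaling} applies.

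3) If $(s,p)=(-1,1)$, fix $m$ and take, for a large power $N$ of $2$,
\[
 Z_0=m^{-1/2}\sum_{i=1}^mg_{2^iN,\,2^i/N}\big(\cdot-iN^{-1/2}\big).
\]
The hypotheses of step 1 hold with a constant independent of $m$. Also $\mathcal E\asymp N^{-2}$ and $\norm{\omega_0}_E\le Cm^{1/q-1/2}N^{-2}$. The packets concentrate at $0$, so $I_k(0)/\mathcal E\to1$ as $N\to\infty$, for each $k$. Applying \eqref{eq:low} with $k=2^j$ gives $2^{-j}\norm{\Delta_j\omega(t_0)}_1\ge cN^{-2}$ for $0\le j<m$. Thus $\norm{\omega(t_0)}_E\ge cm^{1/2}\norm{\omega_0}_E$, and Lemma~\ref{lem:scaling} applies as $m\to\infty$.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:ill} and~\ref{thm:main}]
If $s>0$ or $(s,p)=(0,\infty)$, Proposition~\ref{prop:packets} applies unless $(s+a,q)=(1/p,p)$. In that event $a>0$ and $s<1/p$, because (iii) fails. If $s<-1$ or $(s,p)=(-1,1)$, Proposition~\ref{prop:cascade} applies. In the remaining cases $-1\le s\le0$ and $1/p-2<s<1/p$, and Propositions~\ref{prop:patch} and~\ref{prop:sector} cover $a\le0$. This proves (b).

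Finally, (a) contradicts local well-posedness at $0$ when $a>0$, and (b) does so when $a\le0$.
\end{proof}

\appendix

\section{Continuity and integrability lemmas}\label{sec:continuity}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Put $\omega=(\omega^1+\omega^2)/2$, with associated $u$ and $Z$. Put $\delta=\omega^1-\omega^2$, $v=\Lambda^{-1}\delta$ and $Y=v_x+i\delta$. By \eqref{eq:weak},
\[
 \delta_t+(u\delta+v\omega)_x+(a-1)\im(ZY)=0 .
\]
Let $d_l=2^{-l}\norm{\Delta_l\delta}_\infty$, so that $d_l\le\min(\eta,2^{1-l}B)$. Then
\[
 \Gamma:=\sum_ld_l+\sup_l\,(l+1)d_l\le C\eta\ln(8B/\eta).
\]
Fix $j\ge0$ and let $U=S_{j-5}u$, so that $\norm{U_x}_\infty\le CB(j+1)$. We have four estimates in $L^\infty$.
\begin{itemize}
\item The commutator $[\Delta_j,U]\delta$ involves only blocks $\Delta_l\delta$ with $\abs{l-j}\le C$. It is bounded by $C\norm{U_x}_\infty\sum_{\abs{l-j}\le C}d_l\le CB\Gamma$.
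\item In $\Delta_j((u-U)\delta)$, the $k$-th block of $u-U$ meets $\Delta_l\delta$ only if $l\le k+C$. The sum is at most $CB\sum_{l\le k+C}2^{l-k}d_l\le CB\Gamma$.
\item In $\Delta_j(v\omega)$, the block $\Delta_lv$ has size $O(d_l)$. It meets $O(j+1)$ blocks of $\omega$ if $\abs{l-j}\le C$, and $O(1)$ blocks otherwise. The sum is at most $CB\Gamma$.
\item Since $Z$ and $Y$ have positive frequencies, $\Delta_kZ\,\Delta_lY$ contributes to $\Delta_j(ZY)$ only if $\abs{\max(k,l)-j}\le2$. So this term is at most $CB2^j\Gamma$.
\end{itemize}
The first three expressions have spectrum in $[-2^{j+1},2^{j+1}]$, and $\norm{U_x\Delta_j\delta}_\infty\le CB2^j\Gamma$. Hence $\norm{(\partial_t+U\partial_x)\Delta_j\delta}_\infty\le CB2^j\Gamma$. Integrating along the flow of $U$ and taking the supremum over $j$, we obtain
\[
 \eta(t)\le\eta(0)+CB\int_0^t\eta\ln(8B/\eta).
\]
Since $\eta\le2B$ and the integrand is increasing in $\eta$ on $(0,2B]$, Osgood's lemma concludes the proof.
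\end{proof}

The next lemma is a form of Trudinger's inequality. The measure $\nu$ and the difference $\delta f$ are those of Section~\ref{sec:flow}.

\begin{lem}\label{lem:trudinger}
For $2\le r<\infty$ and $f$ of mean zero,
\[
 \norm{f(x)-\av f_{[x,y]}}_{L^r(\nu)}\le\norm{\delta f}_{L^r(\nu)}\le C\sqrt r\,\norm f_{H^{1/2}},
\]
with $C$ independent of $r$. The same holds with $f(y)$ in place of $f(x)$.
\end{lem}

\begin{proof}
The function $f(x)-f(x+\theta(y-x))$ has norm $\theta^{1/r}\norm{\delta f}_{L^r(\nu)}$. Averaging over $\theta\in(0,1)$ gives the first inequality, and $\nu$ is symmetric in $x$ and $y$.

For the second, let $c_j=2^{j/2}\norm{\Delta_jf}_2$, normalized by $\sum c_j^2=1$, and let $m(\theta)=\theta^{-1/r}\min(1,\theta)$. Then $m\le1$, $\sum_jm(2^j\theta)\le Cr$ and $\int_0^\infty m\,d\theta/\theta\le Cr$. Bernstein's and the Cauchy-Schwarz inequalities give
\[
 \abs h^{-1/r}\norm{f(\cdot+h)-f}_r\le C\sum_jm(2^j\abs h)c_j\le C\sqrt{r\,S(h)},
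\]
where $S(h)=\sum_jm(2^j\abs h)c_j^2$. Since $S\le1$ and $\int_\R S\,dh/\abs h\le Cr$, we obtain $\norm{\delta f}_{L^r(\nu)}^r\le(C\sqrt r)^r\,Cr$.
\end{proof}

\section{Proof of Proposition~\ref{prop:transport}}\label{sec:proof_prop}

Fix $\tau>-1$; for $\tau\le-1$ every term vanishes. We write $A\simeq A'$ if $\norm{A-A'}_p\le C\beta\,\Sigma_p(\tau)$. Set $f^\flat=S_{\tau-5}f$ and $f^\sharp=f-f^\flat$. Let $\Pi_\tau$ be the multiplier with symbol $2i\psi(2^{-\tau}k)\mathbf 1_{k>0}$, and let $K_\tau$ be its kernel on $\R$. Then $W=\Pi_\tau\omega$ and
\begin{equation}\label{eq:start}
 W_t+\Pi_\tau(u\omega_x)+\frac a2\Delta_\tau Z^2=0 .
\end{equation}
Let $\tilde\Delta=S_{\tau+2}-S_{\tau-3}$. Inside $\Pi_\tau$ or $\Delta_\tau$, a factor that is multiplied by some $f^\flat$ may be replaced by its image under $\tilde\Delta$. Note that $\norm{\tilde\Delta Z}_p\le C\Sigma_p(\tau)$.

1) \emph{The stretching term.} Because $Z^\sharp$ has positive frequencies,
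\begin{equation}\label{eq:highhigh}
 \Delta_\tau(Z^\sharp)^2=\Delta_\tau(S_{\tau+1}Z^\sharp)^2\simeq0 .
\end{equation}
Indeed, $S_{\tau+1}Z^\sharp$ consists of boundedly many blocks, so it is bounded by $C\beta$ in $L^\infty$ and by $C\Sigma_p(\tau)$ in $L^p$. Now $Z^2=2Z^\flat Z-(Z^\flat)^2+(Z^\sharp)^2$ and $\Delta_\tau(Z^\flat)^2=0$. Since $\norm{Z^\flat_x}_\infty\le C2^\tau\beta$, the commutator $[\Delta_\tau,Z^\flat]\tilde\Delta Z$ is $\simeq0$. Thus
\[
 \tfrac12\Delta_\tau Z^2\simeq Z^\flat W .
\]
In particular $\norm{\Delta_\tau Z^2}_2\le C\norm Z_\infty\Sigma_2(\tau)$, and hence
\begin{equation}\label{eq:Z2}
 \norm{Z^2}_{H^{-1/2}}\le C\norm Z_\infty\norm\omega_{H^{-1/2}} .
\end{equation}

2) \emph{The transport term.} We decompose
\[
 u\omega_x=U\omega_x+u^\sharp\omega^\flat_x+(u^\sharp\omega^\sharp)_x-\tfrac12\im(Z^\sharp)^2 .
\]
The last term is negligible by \eqref{eq:highhigh}. So is the second, because $\norm{\omega_x^\flat}_\infty\le C2^\tau\beta$ and $\norm{u^\sharp}_p\le C2^{-\tau}\Sigma_p(\tau)$. In the third, only blocks $\Delta_ku^\sharp\,\Delta_l\omega^\sharp$ with $k,l>\tau-6$ and $\abs{k-l}\le C$ survive $\Pi_\tau$. Their total contribution is at most $C2^\tau\beta\sum_{k>\tau-6}2^{-k}\norm{\Delta_k\omega}_p=C\beta\,\Sigma_p(\tau)$.

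For the first term, put $f=\tilde\Delta\omega$. Then
\[
 \Pi_\tau(U\omega_x)=UW_x+\int_\R K_\tau(h)\big(U(x-h)-U(x)\big)f_x(x-h)\,dh .
\]
Replace $U(x-h)-U(x)$ by $-hU_x(x)$. The error in $L^p$ is at most
\[
 C2^{-2\tau}\norm{U_{xx}}_\infty\norm{f_x}_p\le C\beta\,\Sigma_p(\tau).
\]
If $\pi(2^{-\tau}k)$ denotes the symbol of $\Pi_\tau$, the operator $f\mapsto\int hK_\tau(h)f_x(\cdot-h)\,dh$ has symbol $-k\,\partial_k[\pi(2^{-\tau}k)]=(\ln2)^{-1}\partial_\tau[\pi(2^{-\tau}k)]$. Therefore
\[
 \Pi_\tau(u\omega_x)\simeq UW_x-\frac{U_x}{\ln2}W_\tau .
\]
Substituting both results into \eqref{eq:start} gives \eqref{eq:W}. \qed

\end{document}
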